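\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Hk}[1]{H_n^{\langle #1\rangle}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The cohomology of the orthogonal easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every orthogonal easy quantum group of size $n\geq4$ we determine the global dimension of its Hopf algebra, its cohomology with trivial coefficients in all degrees, and whether it satisfies Poincar\'e duality. For the group-theoretical family the answers are those of an associated discrete group, and in all other cases they are explicit. The main work concerns the hyperoctahedral series of Raum and Weber, for which we build a short resolution by induced modules and also compute the $L^2$-Betti numbers. The limit of this series is a finitely generated Hopf algebra of homological dimension one and cohomological dimension two.
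\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact quantum group $G$ is described by a Hopf algebra $\O(G)$. This can be regarded either as the ring of polynomial functions on $G$, or as the group algebra of a discrete quantum group. The second point of view brings with it the invariants of group cohomology: Betti numbers, cohomological dimension, Poincar\'e duality and $L^2$-Betti numbers. These are hard to compute, because a quantum group has no classifying space from which a resolution could be read off.

The \emph{orthogonal easy quantum groups} of Banica and Speicher~\cite{BS} are those whose representation theory is described by set partitions. They include the orthogonal and symmetric groups together with their free and half-liberated versions. Their classification was carried out in \cite{BS,BCS,Weber,RW15} and completed by Raum and Weber~\cite{RW16}.

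Much less is known about their cohomology. Collins, H\"artel and Thom~\cite{CHT} found a resolution for the free orthogonal quantum group $O_n^+$. The quantum permutation group $S_n^+$ was treated by Bichon~\cite{Bichon16} and by Bichon, Franz and Gerhold~\cite{BFG}, and the unitary analogue $U_n^+$ in~\cite{BFGKT}. Mang~\cite{Mang} took up the problem of computing the cohomology of all easy quantum groups, and solved it in degree one. To our knowledge, that is the only degree in which the answer was known for the whole class.

In this paper we solve the orthogonal case of the problem in all degrees.

\subsection{Easy quantum groups and their cohomology}
Throughout the paper $n\geq4$. The counit makes $\C$ into an $\O(G)$-module, the \emph{trivial module}, and we write
\[
 \cd(G)=\pd_{\O(G)}\C,\qquad
 P_G(t)=\sum_{i\geq0}\dim\Ext^i_{\O(G)}(\C,\C)\,t^i .
\]
The \emph{cohomological dimension} $\cd(G)$ is equal to the global dimension of $\O(G)$, see~\cite{LL}. We say that $G$ satisfies \emph{Poincar\'e duality} if $\C$ has a finite resolution by finitely generated projective modules and $\Ext^*_{\O(G)}(\C,\O(G))$ has total dimension one.

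The classification divides the orthogonal easy quantum groups into three kinds. There are thirteen non-hyperoctahedral examples. There is a series $\Hk{k}$ for $1\leq k\leq\infty$, which begins with the free hyperoctahedral quantum group $\Hk1=H_n^+$. Finally there is the \emph{group-theoretical} family $H_n^\Lambda$, indexed by certain quotients $\Lambda$ of the free product
\[
 \Gamma=\Z/2*\cdots*\Z/2\qquad(n\text{ factors}).
\]
The definitions are recalled in Section~\ref{sec-easy}.

\subsection{Results}
Put $Q_b(t)=\frac12\bigl((1+t)^b+(1-t)^b\bigr)$.

\begin{mainthm}\label{thm-table}
The cohomological dimensions and Poincar\'e series of the orthogonal easy quantum groups are as follows.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|c|l}
 G&\cd(G)&P_G(t)\\ \hline
 S_n,\ S_n'&0&1\\
 O_n&\binom n2&(1+t)^{\binom n2}\\
 B_n,\ B_n'&\binom{n-1}2&(1+t)^{\binom{n-1}2}\\
 S_n^+,\ S_n'^{+}&3&1+t^3\\
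 O_n^+&3&1+\binom n2(t+t^2)+t^3\\
 B_n^+,\ B_n'^{+},\ B_n^{\#+}&3&1+\binom{n-1}2(t+t^2)+t^3\\ \hline
 O_n^*&n^2-1&(1+t)^{\binom n2}\,Q_{\binom{n+1}2-1}(t)\\
 B_n^{\#*}&(n-1)^2&(1+t)^{\binom{n-1}2}\,Q_{\binom n2}(t)\\
 \Hk1&3&1+t^3\\
 \Hk k,\ 2\leq k<\infty&1&1\\
 \Hk\infty&2&1\\ \hline
 H_n^\Lambda&\cd_\C\Lambda&\sum_i\dim H^i(\Lambda;\C)\,t^i
\end{array}
\]
\end{mainthm}

The first block of the table is classical or follows quickly from \cite{CHT,BFG}, and the last line follows quickly from~\cite{RW15}. Our contribution is the middle block. The last line is a reduction to group cohomology rather than a closed formula. We do not expect such a formula, since Raum and Weber~\cite{RW15} attach a group $\Lambda$ to every variety of groups.

\begin{mainthm}\label{thm-duality}
All of the thirteen non-hyperoctahedral examples satisfy Poincar\'e duality, with the exception of $B_n^{\#+}$. No $\Hk k$ satisfies it. The quantum group $H_n^\Lambda$ satisfies it if and only if $\Lambda$ is a Poincar\'e duality group over $\C$.
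\end{mainthm}

Groups of cohomological dimension one over $\C$ are described by a theorem of Dunwoody~\cite{Dunwoody}. It is a long-standing question whether a finitely generated group of \emph{homological} dimension one must have cohomological dimension one. The second part of our next theorem shows that for quantum groups the answer is no.

\begin{mainthm}\label{thm-one}
\leavevmode
\begin{enumerate}
\item The orthogonal easy quantum groups of cohomological dimension one are exactly $H_n^\Gamma$ and the $\Hk k$ with $2\leq k<\infty$.
\item Over the finitely generated Hopf algebra $\O(\Hk\infty)$, the trivial module has flat dimension one and projective dimension two, and it is not of type $FP_2$.
\end{enumerate}
\end{mainthm}

Our resolutions also give the $L^2$-Betti numbers $\beta_i^{(2)}$ of Kyed~\cite{Kyed08}. For $H_n^+$ these were found in~\cite{KRVV}, and we compute them for the rest of the series. Let $c_j=n\cdot((n-1)!)^{v_j}$, where
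\[
 v_{2m}=\frac{n(n-1)^{m-1}-2}{n-2},\qquad v_{2m+1}=\frac{2(n-1)^m-2}{n-2}.
\]

\begin{mainthm}\label{thm-L2}
For $2\leq k<\infty$ the only non-zero $L^2$-Betti number of $\O(\Hk k)$ is
\[
 \beta_1^{(2)}=
 \begin{cases}
 \dfrac{n}{2c_{k-1}}-\dfrac1{c_k}&\text{if $k$ is even,}\\[3mm]
 \dfrac{n-1}{c_{k-1}}-\dfrac{n}{2c_k}&\text{if $k$ is odd.}
 \end{cases}
\]
All $L^2$-Betti numbers of $\O(\Hk\infty)$ vanish.
\end{mainthm}

For example, when $k=2$ we obtain $\beta^{(2)}_1=\frac12-\frac1{n!}$.

\subsection{Resolutions from trees}
We show that $\O(\Hk k)$ is a crossed product of $\Gamma$ with an algebra of edge labellings of its Cayley tree. For finite $k$ this algebra is an amalgamated product over finite-dimensional semisimple subalgebras. These need not be Hopf subalgebras, but the trivial module can still be induced from them, and the induced modules form a resolution.

The ingredients have precursors. Mayer--Vietoris sequences for amalgamated products of rings are due to Dicks~\cite{Dicks}, following Cohn~\cite{Cohn} and Bergman~\cite{Bergman}. For $k=1$ the decomposition is the one used by Fima and Troupel~\cite{FT} for the $C^*$-algebras of free wreath products. The passage from $k$ to $k+1$ resembles the way in which Ara and Exel~\cite{AE} force longer and longer products of partial isometries to be partial isometries.

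The method also applies to the quantum reflection groups, which are \emph{unitary} easy quantum groups; see Proposition~\ref{prop-wreath}. We do not treat the other unitary examples.

\subsection{Outline}
Section~\ref{sec-background} contains the homological algebra that we need, and Section~\ref{sec-easy} recalls the classification and the earlier computations. In Section~\ref{sec-tree} we describe $\O(\Hk k)$ in terms of the Cayley tree. In Section~\ref{sec-resolution} we study the resulting resolutions and prove Theorem~\ref{thm-L2}. Section~\ref{sec-half} deals with the half-liberated examples, and in Section~\ref{sec-proofs} we prove Theorems~\ref{thm-table}, \ref{thm-duality} and~\ref{thm-one}.

\section{Background on amalgamated products}\label{sec-background}

Algebras are unital and defined over $\C$, and modules are left modules unless we say otherwise. If $A$ has an augmentation $\varepsilon\colon A\to\C$, then we write $\cd A=\pd_A\C$ and $H^*(A)=\Ext_A^*(\C,\C)$. Subalgebras carry the restricted augmentation.

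Suppose that $A$ is projective as a left and as a right module over a subalgebra $X$. Then induction and restriction are exact and preserve projectives. Hence
\begin{equation}\label{eq-shapiro}
\begin{gathered}
 \Ext^*_A(A\otimes_XN,M)\cong\Ext_X^*(N,M),\\
 \pd_A(A\otimes_XN)\leq\pd_XN,\qquad \cd X\leq\cd A .
\end{gathered}
\end{equation}

The next lemma is a special case of the results of \cite{Cohn,Dicks}.

\begin{lem}\label{lem-MV}
Let $D$ be a finite-dimensional semisimple subalgebra of both $X$ and $Y$, and let $A=X*_DY$. Then $X$ and $Y$ embed in $A$, and $A$ is projective over each of them on both sides. For every $A$-module $M$ there is an exact sequence
\[
 0\to A\otimes_DM\to(A\otimes_XM)\oplus(A\otimes_YM)\to M\to0 .
\]
\end{lem}

\begin{proof}
Since $D\otimes D^{\mathrm{op}}$ is semisimple, we can write $X=D\oplus X^\circ$ and $Y=D\oplus Y^\circ$ as bimodules. The normal form for amalgamated products states that $A=\bigoplus_wT_w$. Here $w$ runs over the alternating words in $X^\circ$ and $Y^\circ$, and $T_w$ is the corresponding tensor product over $D$. Thus $A$ is the sum of the $T_w\otimes_DX$ over the words not ending in $X^\circ$, and so it is a projective right $X$-module. The other three cases are the same.

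The first term of the sequence is $\bigoplus_wT_w\otimes_DM$. In the middle term each $T_w\otimes_DM$ with $w$ non-empty occurs once, and the empty word occurs twice. Filter by the length of $w$. In positive length the first map of the associated graded complex is an isomorphism, and in length zero we find the exact sequence $0\to M\to M\oplus M\to M\to0$.
\end{proof}

\begin{defn}
Suppose that for $1\leq a\leq r$ we are given a finite-dimensional semisimple algebra $D_a$ with inclusions $X\supseteq D_a\subseteq Y_a$. The colimit $A$ of this diagram is the \emph{star amalgam} with \emph{centre} $X$ and \emph{leaves} $Y_a$. If $A$ is augmented, we put
\[
 N_a=\ker(Y_a\otimes_{D_a}\C\to\C).
\]
\end{defn}

\begin{prop}\label{prop-star}
An augmented star amalgam $A$ is projective on both sides over $X$ and over each $Y_a$, and there is an exact sequence
\begin{equation}\label{eq-star}
 0\to\bigoplus_{a=1}^rA\otimes_{Y_a}N_a\to A\otimes_X\C\to\C\to0 .
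\end{equation}
If the leaves are semisimple, then the first term is projective, and
\[
 H^*(A)\cong H^*(X),\qquad \cd X\leq\cd A\leq\max(1,\cd X).
\]
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $A'$ be the star amalgam with the first $r-1$ leaves, so that $A=A'*_{D_r}Y_r$. Projectivity follows from Lemma~\ref{lem-MV}. The same lemma shows that the natural map
\[
 A\otimes_{Y_r}N_r=\ker(A\otimes_{D_r}\C\to A\otimes_{Y_r}\C)\longrightarrow\ker(A\otimes_{A'}\C\to\C)
\]
is an isomorphism. This map factors through $A\otimes_X\C$. By induction and flatness, the kernel of $A\otimes_X\C\to A\otimes_{A'}\C$ is $\bigoplus_{a<r}A\otimes_{Y_a}N_a$. Together these facts give \eqref{eq-star}.

If $Y_a$ is semisimple, then $N_a$ is projective and $Y_a\otimes_{D_a}\C\cong\C\oplus N_a$. Since $\Hom_{Y_a}(Y_a\otimes_{D_a}\C,\C)$ is one-dimensional, $\Hom_{Y_a}(N_a,\C)=0$. So $\Ext_A^*(-,\C)$ vanishes on the first term of \eqref{eq-star}, and the remaining claims follow from \eqref{eq-shapiro}.
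\end{proof}

Finally, a trace $h$ on $A$ defines a homomorphism $K_0(A)\to\C$, which sends $[Ae]$ to $h(e)$ for an idempotent $e$. We call this the \emph{$h$-rank}. By Schanuel's lemma, any two finite resolutions of a module by finitely generated projectives have the same alternating sum of $h$-ranks.

\section{Easy quantum groups}\label{sec-easy}

In this section we recall the facts that we need. General references are \cite{BS,Weber,RW16}.

\subsection{Definitions}
Write $[n]=\{1,\dots,n\}$. A partition $p$ of $k$ upper and $l$ lower points defines a linear map $T_p\colon(\C^n)^{\otimes k}\to(\C^n)^{\otimes l}$. Its entry at a pair of words is $1$ if the resulting labelling of the points is constant on the blocks of $p$, and is $0$ otherwise. A \emph{category of partitions} is a set of partitions that contains the identity and pair partitions and is closed under tensor product, composition and involution. It is then closed under rotation as well.

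The easy quantum group $G$ of a category has as its Hopf algebra $\O(G)$ the algebra generated by the entries of an $n\times n$ matrix $u=(u_{ab})$, subject to $uu^T=u^Tu=1$ and to
\[
 T_p\,u^{\otimes k}=u^{\otimes l}\,T_p
\]
for all $p$ in the category. It is enough to impose this for a set of generators closed under the involution. The comultiplication is $\Delta(u_{ab})=\sum_cu_{ac}\otimes u_{cb}$ and the counit is $\varepsilon(u_{ab})=\delta_{ab}$.

The \emph{Haar state} $h$ is the unique functional with $h(1)=1$ and $(\mathrm{id}\otimes h)\Delta(x)=h(x)1$. It is a trace. If $\M$ is the associated von Neumann algebra, then
\[
 \beta_i^{(2)}=\dim_\M\Tor_i^{\O(G)}(\M,\C).
\]
Kyed~\cite{Kyed11} proved that $\beta_0^{(2)}=0$ whenever $\O(G)$ is infinite-dimensional.

\subsection{The classification}
Let $\pi_k$ be the partition of $4k$ points whose blocks are given by the letters of the word
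\[
 a_1\cdots a_k\,a_k\cdots a_1\,a_1\cdots a_k\,a_k\cdots a_1 .
\]

\begin{thm}[\cite{BS,BCS,Raum,Weber,RW15,RW16}]\label{thm-classification}
Every orthogonal easy quantum group is one of the following.
\begin{enumerate}
\item One of the compact groups $O_n$, $S_n$, $S_n'=S_n\times\Z/2$, $B_n\cong O_{n-1}$ and $B_n'\cong O_{n-1}\times\Z/2$.
\item One of $O_n^+$, $S_n^+$, $S_n'^{+}$, $B_n^+$, $B_n'^{+}$ and $B_n^{\#+}$. Here $B_n^+\cong O_{n-1}^+$, and as augmented algebras
\begin{gather*}
 \O(S_n'^{+})\cong\O(S_n^+)\otimes\C[\Z/2],\qquad
 \O(B_n'^{+})\cong\O(O_{n-1}^+)\otimes\C[\Z/2],\\
 \O(B_n^{\#+})\cong\O(O_{n-1}^+)*\C[\Z/2].
\end{gather*}
\item The quantum group $O_n^*$, defined by orthogonality and the relations $xyz=zyx$ for all entries $x,y,z$ of $u$, or its subgroup $B_n^{\#*}$, defined by the further relation that $u$ commutes with the all-ones matrix.
\item The quantum group $\Hk k$ of the category generated by $\pi_k$, for $1\leq k<\infty$, or the quantum group $\Hk\infty$ of the category generated by all $\pi_k$.
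\item A group-theoretical quantum group $H_n^\Lambda$. Here $\Lambda$ is a quotient of $\Gamma$ on which $S_n$ acts by permuting the generators, and $\O(H_n^\Lambda)\cong\C\Lambda\otimes\O(S_n)$ as augmented algebras.
\end{enumerate}
\end{thm}

The algebra $\O(O_n^+)$ is defined by orthogonality alone. The algebra $\O(S_n^+)$ is generated by a universal \emph{magic} matrix, meaning one in which every row and every column consists of orthogonal idempotents with sum $1$.

\begin{thm}[\cite{CHT,Bichon13,Bichon16,BFG}]\label{thm-free}
The quantum groups $O_m^+$ for $m\geq2$, and $S_m^+$ for $m\geq4$, have cohomological dimension $3$ and satisfy Poincar\'e duality. Their Poincar\'e series are $1+\binom m2(t+t^2)+t^3$ and $1+t^3$ respectively.
\end{thm}

\section{The hyperoctahedral series and the Cayley tree}\label{sec-tree}

In this section and the next we write $A_k=\O(\Hk k)$. For words $x,y\in[n]^l$ we put $u_{x,y}=u_{x_1y_1}\cdots u_{x_ly_l}$, and we write $\bar x$ for the reverse of $x$.

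\subsection{A presentation}
Rotate $\pi_k$ so that it has $2k$ upper and $2k$ lower points. The associated linear map is the diagonal projection onto the span of the palindromes. So $A_k$ is defined by orthogonality together with the case $l=k$ of the relations
\begin{equation}\label{eq-palindrome}
 u_{x,y}=0\quad\text{if exactly one of }x,y\in[n]^{2l}\text{ is a palindrome.}
\end{equation}
The relations for $l$ imply those for $l-1$: insert $aa$ in the middle of $x$ and $bb$ in the middle of $y$, and sum over $b$. Thus \eqref{eq-palindrome} holds in $A_k$ for all finite $l\leq k$, and $A_\infty$ is the colimit of the surjections $A_1\to A_2\to\cdots$.

\subsection{A crossed product}
We identify the generators of $\Gamma$ with the elements of $[n]$. Let $T$ be the Cayley tree, with vertex set $\Gamma$ and edges $\{g,ga\}$, on which $\Gamma$ acts from the left. The edge $\alpha_a=\{1,a\}$ has stabiliser $\{1,a\}$, where $1$ denotes the identity of $\Gamma$.

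\begin{defn}
Let $R_k$ be the algebra with generators $p_{\alpha,b}$, for $\alpha$ an edge of $T$ and $b\in[n]$, and the following relations.
\begin{enumerate}
\item For every vertex $g$ the matrix $(p_{g\alpha_a,b})_{a,b}$ is magic.
\item If $\alpha$ and $\beta$ lie on a common path of length at most $k$, then $p_{\alpha,b}$ and $p_{\beta,c}$ commute.
\end{enumerate}
The group $\Gamma$ acts on $R_k$, and we write $t_g$ for the element of $R_k\rtimes\Gamma$ given by $g$.
\end{defn}

\begin{prop}\label{prop-crossed}
For $1\leq k\leq\infty$ there is an isomorphism $A_k\cong R_k\rtimes\Gamma$ sending $u_{ab}$ to $p_{\alpha_a,b}\,t_a$.
\end{prop}

\begin{proof}
Put $U_{ab}=p_{\alpha_a,b}t_a=t_ap_{\alpha_a,b}$. Relation (1) shows that $U$ is orthogonal. A word $x\in[n]^m$ describes a walk from the identity along edges $\beta_1,\dots,\beta_m$, and
\begin{equation}\label{eq-walk}
 U_{x,y}=p_{\beta_1,y_1}\cdots p_{\beta_m,y_m}\,t_x .
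\end{equation}

We check \eqref{eq-palindrome} for $l\leq k$. If $x$ is a palindrome, then the walk takes $l$ steps and retraces them. The idempotents in \eqref{eq-walk} therefore commute, and $\beta_i=\beta_{2l+1-i}$. So the product vanishes unless $y$ is a palindrome.

Now suppose that $y$ is a palindrome and $x$ is not. Then $x$ has a central subword $cw\bar wc'$ with $c\neq c'$, where $w$ may be empty. The steps $c$ and $c'$ use distinct edges at a common vertex, and $y$ has the same letter in these two positions, so the two idempotents are orthogonal. The first of them commutes with all the idempotents in between, because the walk $cw$ has length at most $l$. So again $U_{x,y}=0$. We have now defined a homomorphism $A_k\to R_k\rtimes\Gamma$.

To construct its inverse, note that the case $l=1$ of \eqref{eq-palindrome} reads $u_{ab}u_{ac}=0=u_{ba}u_{ca}$ for $b\neq c$. Together with orthogonality, this shows that $u_{ab}^3=u_{ab}$ and that $(u_{ab}^2)$ is magic. The element $s_a=\sum_bu_{ab}$ satisfies
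\[
 s_a^2=1,\qquad s_au_{ab}^2=u_{ab}=u_{ab}^2s_a .
\]
So we obtain a representation $g\mapsto s_g$ of $\Gamma$ and well-defined elements $q_{g\alpha_a,b}=s_gu_{ab}^2s_g^{-1}$. They satisfy relation (1), and \eqref{eq-walk} holds with $u,q,s$ in place of $U,p,t$.

Let $\beta_1,\dots,\beta_l$ be a path with $2\leq l\leq k$. After a translation it is the walk of a word $x$. For $y,z\in[n]^l$ with $y_1\neq z_1$, the relation $u_{x\bar x,y\bar z}=0$ reads
\[
 q_{\beta_1,y_1}\cdots q_{\beta_l,y_l}\,q_{\beta_l,z_l}\cdots q_{\beta_1,z_1}=0 .
\]
Sum over $y_2,\dots,y_{l-1}$ and $z_2,\dots,z_l$. We find that $q_{\beta_1,b}\,q_{\beta_l,c}\,q_{\beta_1,b'}=0$ whenever $b\neq b'$. Since $\sum_bq_{\beta_1,b}=1$, it follows that $q_{\beta_l,c}$ commutes with every $q_{\beta_1,b}$. This is relation (2). Hence $p_{\alpha,b}\mapsto q_{\alpha,b}$ and $t_g\mapsto s_g$ define a homomorphism, and the two maps are inverse on generators.
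\end{proof}

\subsection{A star amalgam}
A \emph{labelling} of a subtree $S\subseteq T$ assigns an element of $[n]$ to each edge, in such a way that adjacent edges receive different labels. Every labelling extends to $T$. The \emph{standard} labelling $\omega$ gives the edge $g\alpha_a$ the label $a$, and it is fixed by $\Gamma$.

The algebra $R_\infty$ is commutative and generated by idempotents, and its characters are the labellings of $T$. So it is the algebra of locally constant functions on the space of labellings. The counit of $A_k$ evaluates at $\omega$ and sends each $t_g$ to $1$.

For a finite subtree $S$, let $F(S)$ be the algebra of functions on the set of its labellings. Write $f_{\alpha,b}\in F(S)$ for the indicator function of the event that $\alpha$ has label $b$. If $S$ has diameter at most $k$, then $f_{\alpha,b}\mapsto p_{\alpha,b}$ defines a homomorphism $F(S)\to R_k$. It is injective, because the composite to $R_\infty$ is. We write $e_S$ for the idempotent given by the indicator function of $\omega|_S$.

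Let $2\leq k<\infty$. We define $V$ to be the ball of radius $\lfloor k/2\rfloor$ about the identity, and $E_a$ to be the subtree of points within distance $\lfloor(k-1)/2\rfloor$ of the edge $\alpha_a$. The subtree $E_a$ is invariant under $a$. If $k$ is even, then $E_a\subset V$ and the diameters are $k-1$ and $k$. If $k$ is odd, then $V\subset E_a$ and the diameters are again $k-1$ and $k$.

\begin{prop}\label{prop-amalgam}
For finite $k$ the algebra $A_k$ is a star amalgam with $n$ finite-dimensional semisimple leaves.
\begin{enumerate}
\item If $k=1$, then $X=\O(S_n^+)$, the algebra $D_a\cong\C^n$ is spanned by the $a$-th row of the magic matrix, and $Y_a=D_a\otimes\C[\Z/2]$.
\item If $k\geq2$, then $X=F(V)$, $D_a=F(V\cap E_a)$ and $Y_a=F(E_a)\rtimes\langle t_a\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be the star amalgam. There is an evident homomorphism $P\to R_k\rtimes\Gamma$, and we construct its inverse. When $k=1$ we write $f_{\alpha_a,b}$ for the entries of the magic matrix. In all cases $t_a$ commutes with $f_{\alpha_a,b}$ in $P$, so we may define
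\[
 q_{g\alpha_a,b}=t_gf_{\alpha_a,b}t_g^{-1}\in P .
\]
These elements satisfy relation (1), which settles the case $k=1$.

Let $k\geq2$. We claim that $q_{\alpha,b}=f_{\alpha,b}$ for every edge $\alpha$ of $V$ or of some $E_a$. We use induction on the length of the endpoint $x$ of $\alpha$ that is further from the identity. If this length is one, the claim holds by definition. Otherwise write $x=ax'$ as a reduced word. Then $\alpha$ lies in $E_a$, and $a\alpha$ lies in $V\cap E_a$ and has further endpoint $x'$. So in $Y_a$ we have $f_{\alpha,b}=t_af_{a\alpha,b}t_a$, which equals $t_aq_{a\alpha,b}t_a=q_{\alpha,b}$ by induction.

Every path of length at most $k$ lies in a translate of $V$ if $k$ is even, and in a translate of some $E_a$ if $k$ is odd. The claim therefore gives relation (2). It also shows that the resulting map $R_k\rtimes\Gamma\to P$ is inverse to the first one.
\end{proof}

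\section{Resolutions for the hyperoctahedral series}\label{sec-resolution}

\subsection{The case of finite $k$}

\begin{prop}\label{prop-finite}
We have $\cd A_1=3$ and $H^*(A_1)\cong H^*(\O(S_n^+))$. For $2\leq k<\infty$ we have $\cd A_k=1$ and $H^*(A_k)=\C$.
\end{prop}

\begin{proof}
Combine Propositions~\ref{prop-star} and~\ref{prop-amalgam}. For $k=1$ the result follows from Theorem~\ref{thm-free}. For $k\geq2$ the centre is semisimple, so $H^*(A_k)=\C$ and $\cd A_k\leq1$. Equality holds by \eqref{eq-shapiro}, since $A_k$ is free over $\C\Gamma$ and $\Gamma$ is infinite.
\end{proof}

For $2\leq k<\infty$ the sequence \eqref{eq-star} is a resolution
\begin{equation}\label{eq-resolution}
 0\to P_1^{k}\to P_0^{k}\to\C\to0
\end{equation}
by finitely generated projective modules, with $P_0^k=A_ke_V$. The summands of $P_1^k$ are determined by
\begin{equation}\label{eq-summands}
 (A_k\otimes_{Y_a}N_a)\oplus A_k\,e_{E_a}\frac{1+t_a}2\;\cong\;A_k\otimes_{D_a}\C=A_k\,e_{V\cap E_a}.
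\end{equation}
In order to find their ranks we evaluate the Haar state.

\begin{lem}\label{lem-haar}
Let $S$ be a ball of diameter $j\geq1$ about the identity or about the midpoint of an edge $\alpha_a$, and let $j\leq k\leq\infty$. Then the Haar state of $A_k$ satisfies $h(e_S)=1/c_j$ and $h(e_St_a)=0$.
\end{lem}

\begin{proof}
The tree $S$ has $v_j$ vertices that are not leaves, each of degree $n$, so it has $c_j$ labellings. We show that $h$ gives them all the same weight.

A labelling of $S$ corresponds to an embedding $\varphi\colon S\to T$ fixing the identity, in which $\varphi(x)$ is the word of labels along the path to $x$. For reduced words $x,y$ of the same length $l\leq k$, put $e_{x,y}=u_{x\bar x,y\bar y}$. By \eqref{eq-walk} this is the indicator function of the event $\varphi(x)=y$. So the indicator function of $\varphi$ is $e_{S,\varphi}=\prod_{x\in S}e_{x,\varphi(x)}$. By \eqref{eq-palindrome} we have $\Delta(e_{x,y})=\sum_ze_{x,z}\otimes e_{z,y}$, where $z$ runs over reduced words, and therefore
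\[
 \Delta(e_{S,\varphi})=\sum_\psi e_{S,\psi}\otimes e_{\psi(S),\varphi\psi^{-1}},
\]
where $\psi$ runs over the embeddings. Apply $\mathrm{id}\otimes h$ and multiply by $e_{S,\varphi}$. This gives $h(e_{S,\varphi})=h(e_{\varphi(S)})$.

If $S$ is centred at the identity, then $\varphi(S)=S$. Otherwise $\varphi(S)$ is the ball of the same size centred on some $\alpha_b$. Its weight does not depend on $b$, because the Hopf automorphisms $u_{ab}\mapsto u_{\sigma(a)\sigma(b)}$ for $\sigma\in S_n$ preserve $h$. This proves the first formula.

For the second, apply the character $u\mapsto-1$ to the equation $(\mathrm{id}\otimes h)\Delta(x)=h(x)1$. It shows that $h$ vanishes on monomials of odd length, and $e_St_a$ is a linear combination of these.
\end{proof}

Let $\chi_k$ denote the $h$-rank of $P_0^k$ minus that of $P_1^k$. From \eqref{eq-summands} and Lemma~\ref{lem-haar} we obtain
\begin{equation}\label{eq-chi}
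 \chi_k=\frac1{c_k}-\frac n{2c_{k-1}}\quad(k\text{ even}),\qquad
 \chi_k=\frac{n}{2c_k}-\frac{n-1}{c_{k-1}}\quad(k\text{ odd}).
\end{equation}
These numbers are negative and tend to zero as $k\to\infty$.

\subsection{The case $k=\infty$}

\begin{prop}\label{prop-infinite}
The trivial $A_\infty$-module has flat dimension one and projective dimension two, and it is not of type $FP_2$. Moreover $H^*(A_\infty)=\C$.
\end{prop}

\begin{proof}
Write $A=A_\infty$ and $R=R_\infty$. Let $e_m$ be the idempotent $e_S$ for the ball of radius $m$ about the identity, with $e_0=1$. The ideal of functions vanishing at $\omega$ is
\[
 I=\bigcup_mR(1-e_m)=\bigoplus_{m\geq1}R(e_{m-1}-e_m).
\]
It is projective, and $\Hom_R(I,\C)=0$. So $\pd_R\C\leq1$ and $H^*(R)=\C$. Also $\C=\varinjlim Re_m$ is flat over $R$.

Since $\omega$ is fixed by $\Gamma$, the module $A\otimes_R\C=A/AI$ is the quotient algebra $\C\Gamma$. As an $A$-module it is flat, has projective dimension at most one, and has $\Ext_A^*(\C\Gamma,\C)=\C$. The augmentation ideal of a free product decomposes as a direct sum, giving an exact sequence
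\begin{equation}\label{eq-flat}
 0\to\bigoplus_{a=1}^n\C\Gamma(1-t_a)\to\C\Gamma\to\C\to0 .
\end{equation}
Each $\C\Gamma(1-t_a)$ is a direct summand of $\C\Gamma$ with no non-zero map to $\C$. Hence $H^*(A)=\C$, and the trivial module has flat dimension at most one and projective dimension at most two. It is not flat, because $A$ is free over $\C\Gamma$ and $\Gamma$ has non-zero first homology with coefficients in the sign character $t_a\mapsto-1$.

It remains to show that $\C$ is not of type $FP_2$. This will also exclude projective dimension one, since in that case the augmentation ideal of $A$ would be finitely generated and projective, hence finitely presented.

Let $J_k$ be the kernel of $A_k\to A$, and let $A_k^+$ be the augmentation ideal of $A_k$. Tensoring \eqref{eq-resolution} with $A$ gives an exact sequence
\[
 0\to L_k\to A\otimes_{A_k}P_1^k\to A\otimes_{A_k}P_0^k\to\C\to0,
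\]
in which
\[
 L_k=\Tor_1^{A_k}(A,\C)=\ker(A\otimes_{A_k}A_k^+\to A)=J_k/J_kA_k^+ .
\]
The maps $L_2\to L_k$ are surjective, and every element of $L_2$ maps to zero for large $k$, because $A=\varinjlim A_k$.

Suppose that $\C$ is of type $FP_2$. Then $L_2$ is finitely generated, so $L_k=0$ for all large $k$. For these $k$ the sequence above is a finite resolution of $\C$ by finitely generated projectives. By Lemma~\ref{lem-haar}, applied to $A$, the alternating sum of its $h$-ranks is $\chi_k$. So $\chi_k$ is eventually constant, which contradicts \eqref{eq-chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-L2}]
Let $2\leq k<\infty$. The resolution \eqref{eq-resolution} shows that $\beta_i^{(2)}=0$ for $i\geq2$. Since $\dim_\M$ is additive and $\dim_\M\M e=h(e)$, it also shows that $\beta_0^{(2)}-\beta_1^{(2)}=\chi_k$. As $A_k$ is infinite-dimensional, $\beta_0^{(2)}=0$, and the formula follows from \eqref{eq-chi}.

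For $k=\infty$ we use the flat resolution \eqref{eq-flat}. The module $\M\otimes_A\C\Gamma=\M/\M I$ is a quotient of $\M e_m$ for every $m$, and $h(e_m)=1/c_{2m}\to0$. So it has dimension zero, as do its summands, and all the Betti numbers vanish.
\end{proof}

\subsection{Quantum reflection groups}
Let $\Lambda$ be any discrete group. Bichon's \emph{free wreath product} algebra $W$ is the quotient of $(\C\Lambda)^{*n}*\O(S_n^+)$ in which the $a$-th copy of $\Lambda$ commutes with the $a$-th row of the magic matrix~\cite{Bichon04}. Cyclic groups $\Lambda$ give the quantum reflection groups.

\begin{prop}\label{prop-wreath}
We have $\cd W=\max(3,\cd_\C\Lambda)$, and for $i\geq1$
\[
 H^i(W)\cong H^i(\O(S_n^+))\oplus H^i(\Lambda;\C)^{\oplus n}.
\]
\end{prop}

\begin{proof}
By definition $W$ is a star amalgam with centre $X=\O(S_n^+)$ and leaves $Y_a=\C^n\otimes\C\Lambda$. The module $N_a$ is the augmentation ideal of $\C\Lambda$, supported on one factor of $Y_a$. So $\pd N_a\leq\max(0,\cd_\C\Lambda-1)$, and $\Ext^{i-1}_{Y_a}(N_a,\C)=H^i(\Lambda;\C)$ for $i\geq1$. The dimension formula follows from \eqref{eq-shapiro} and \eqref{eq-star}. Since $X$ is a retract of $W$ as an augmented algebra, the restriction $H^*(W)\to H^*(X)$ is surjective. The long exact sequence of \eqref{eq-star} now gives the second formula.
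\end{proof}

\section{The half-liberated quantum groups}\label{sec-half}

Let $A$ be $\O(O_n^*)$ or $\O(B_n^{\#*})$. In the second case we conjugate $u$ by an orthogonal matrix, so that the extra relation becomes $u_{an}=u_{na}=0$ for $a<n$. The parity of monomials gives a grading $A=A^{\mathrm{ev}}\oplus A^{\mathrm{odd}}$.

Banica and Vergnioux~\cite{BV} showed that the even part of $\O(O_n^*)$ is the coordinate ring of $PGL_n(\C)$, with $u_{ab}u_{cd}$ corresponding to the function $g\mapsto g_{ab}\,(g^{-1})_{dc}$. See also~\cite{BD}. The even part of the ideal generated by the $u_{an}$ and $u_{na}$ is generated by their products with the $u_{cd}$ on either side. It therefore cuts out the block diagonal subgroup, which is isomorphic to $GL_{n-1}(\C)$. Commutative Hopf algebras over $\C$ are reduced, so
\[
 A^{\mathrm{ev}}=\O(L),\qquad\text{where } L=PGL_n(\C)\text{ or }L=GL_{n-1}(\C).
\]
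Let $\theta$ be the involution of $L$ given by the inverse transpose. It exchanges $u_{ab}u_{cd}$ and $u_{cd}u_{ab}$, so the relation $xyz=zyx$ gives
\begin{equation}\label{eq-theta}
 u_{ab}\,f=\theta(f)\,u_{ab}\qquad\text{for }f\in A^{\mathrm{ev}}.
\end{equation}

For any complex affine algebraic group $L$, the Koszul complex at the identity shows that $\O(L)$ satisfies Poincar\'e duality, and that
\begin{equation}\label{eq-koszul}
 \cd\O(L)=\dim L,\qquad H^*(\O(L))\cong\textstyle\bigwedge^*\operatorname{Lie}L .
\end{equation}
The isomorphism is natural for automorphisms of $L$.

\begin{prop}\label{prop-half}
We have $\cd A=\dim L$ and $H^*(A)\cong(\bigwedge^*\operatorname{Lie}L)^\theta$, and $A$ satisfies Poincar\'e duality.
\end{prop}

The first assertion is an instance of the invariance of cohomological dimension under finite extensions~\cite{Bichon16}. We give a direct argument that proves all three.

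\begin{proof}
The equation $\sum_bu_{1b}^2=1$ provides dual bases, showing that $A^{\mathrm{odd}}$ is finitely generated and projective over $A^{\mathrm{ev}}$ on both sides. It also shows that in $A\otimes_{A^{\mathrm{ev}}}\C$ we have
\[
 u_{cd}\otimes1=\sum_bu_{1b}\otimes\varepsilon(u_{1b}u_{cd})=\delta_{cd}\,u_{11}\otimes1 .
\]
This element is non-zero for $c=d$, as we see by applying the counit. Thus
\begin{equation}\label{eq-split}
 A\otimes_{A^{\mathrm{ev}}}\C\cong\C\oplus\C_-,
\end{equation}
where $\C_-$ is the character $u\mapsto-1$. By \eqref{eq-shapiro} and \eqref{eq-koszul} it follows that $\cd A=\dim L$. It also follows that $\C$ has a finite resolution by finitely generated projectives, since this property passes to direct summands.

Let $P\to\C$ be a projective resolution over $A$, and hence over $A^{\mathrm{ev}}$. Define an involution of the complex $\Hom_{A^{\mathrm{ev}}}(P,\C)$ by $\phi\mapsto\phi(u_{11}\,\cdot\,)$. An $A$-linear map is fixed by it. Conversely, if $\phi$ is fixed, then
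\[
 \phi(u_{ab}x)=\phi(u_{11}u_{ab}x)=\delta_{ab}\,\phi(x),
\]
so $\phi$ is $A$-linear. By \eqref{eq-theta}, multiplication by $u_{11}$ is a $\theta$-semilinear chain map of $P$ lifting the identity of $\C$. Our involution therefore induces $\theta^*$ on $H^*(A^{\mathrm{ev}})$. Taking invariants is exact, so $H^*(A)=H^*(A^{\mathrm{ev}})^\theta$.

Finally, the mirror image of \eqref{eq-split} shows that the projective left $\O(L)$-module $A$ has rank two at the identity. So
\[
 \Ext_A^*(\C,A)\oplus\Ext_A^*(\C_-,A)\cong\Ext^*_{A^{\mathrm{ev}}}(\C,A)
\]
has dimension two. The automorphism $u\mapsto-u$ exchanges the two summands, so each has dimension one.
\end{proof}

\section{Proofs of the remaining theorems}\label{sec-proofs}

We will use the following observation. If $F$ is an augmented algebra of functions on a finite set, then $A\otimes F$ is a product of copies of $A$, and its augmentation factors through one of them. So $A$ and $A\otimes F$ have the same cohomological dimension and the same cohomology, and one satisfies Poincar\'e duality if and only if the other does.

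\begin{proof}[Proof of Theorem~\ref{thm-table}]
We go through the cases of Theorem~\ref{thm-classification}. Case (1) is \eqref{eq-koszul}. Case (2) follows from Theorem~\ref{thm-free} and the observation, except for $B_n^{\#+}$. For that we apply Proposition~\ref{prop-star} with centre $\O(O_{n-1}^+)$ and the single leaf $\C[\Z/2]$, amalgamated over $\C$.

In case (3) we use Proposition~\ref{prop-half}. The involution $\theta$ acts on $\operatorname{Lie}L$ by $\xi\mapsto-\xi^T$. If its $(+1)$- and $(-1)$-eigenspaces have dimensions $a$ and $b$, then the invariants in the exterior algebra have Poincar\'e series $(1+t)^aQ_b(t)$. For $PGL_n$ we have $a=\binom n2$ and $b=\binom{n+1}2-1$. For $GL_{n-1}$ we have $a=\binom{n-1}2$ and $b=\binom n2$.

Case (4) is Propositions~\ref{prop-finite} and~\ref{prop-infinite}, and case (5) follows from the observation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-duality}]
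The positive statements, and the statement about $H_n^\Lambda$, follow from \eqref{eq-koszul}, Theorem~\ref{thm-free}, Proposition~\ref{prop-half} and the observation. The quantum group $\Hk\infty$ is excluded by Proposition~\ref{prop-infinite}.

Let $A$ be $\O(B_n^{\#+})$ or $A_1$, and suppose that it satisfies Poincar\'e duality. Since $\cd A=3$, we have $\Ext^3_A(\C,A)\neq0$. The centre $X$ of the amalgam has $\Hom_X(\C,X)=0$ by Theorem~\ref{thm-free}, and $A$ is projective over $X$, so $\Hom_X(\C,A)=0$. By \eqref{eq-star}, the dual of the non-zero projective module $\bigoplus_aA\otimes_{Y_a}N_a$ then embeds in $\Ext_A^1(\C,A)$. This is a contradiction.

Now let $A=A_k$ with $2\leq k<\infty$. By \eqref{eq-resolution} we have $\Ext_A^1(\C,A)\otimes_AM\cong\Ext_A^1(\C,M)$ for every module $M$. Take $M$ to be the sign character of the quotient $\C\Gamma$. Then the right-hand side contains $H^1(\Gamma;M)$, which has dimension $n-1$. So $\Ext_A^1(\C,A)$ is not one-dimensional.
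\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-one}]
Part (2) is Proposition~\ref{prop-infinite}. For part (1), note that $\cd_\C\Gamma=1$. By Theorem~\ref{thm-table} it remains to show that if $\Lambda$ is as in Theorem~\ref{thm-classification}(5) and $\cd_\C\Lambda=1$, then $\Lambda=\Gamma$.

The group $\Lambda\rtimes S_n$ also has cohomological dimension one over $\C$. By Dunwoody's theorem~\cite{Dunwoody} it acts on a tree with finite stabilisers and without inversions. Let $Z_a$ be the subtree fixed by the generator $a$ of $\Lambda$. These subtrees are non-empty and are permuted by $S_n$, so the distance between $Z_a$ and $Z_b$ is the same number $d$ for all $a\neq b$. If $d=0$, then they have a common point by Helly's theorem for trees, and $\Lambda$ is finite. So $d>0$.

The geodesics from $Z_a$ to $Z_b$ and to $Z_c$ begin with the same edge $\gamma_a$, since otherwise $Z_b$ and $Z_c$ would be at distance at least $2d$. Remove the interior of $\gamma_a$, and let $\Omega_a$ be the component containing $Z_a$. The sets $\Omega_a$ are pairwise disjoint. The generator $a$ fixes the endpoint of $\gamma_a$ in $Z_a$ and moves $\gamma_a$, so it maps $\Omega_b$ into $\Omega_a$ for every $b\neq a$. Since $n\geq3$, the ping-pong lemma shows that $\Lambda$ is the free product of the $n$ subgroups generated by the generators. Thus $\Lambda=\Gamma$.
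\end{proof}

\end{document}
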